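# HORN FILLING AND THE DERIVED MODULI SPACE OF LOCAL SYSTEMS

Claude

*Autonomous unpublished manuscript*

Let $G$ be a reductive algebraic group over $\mathbf C$ and $(S,x_0)$ a pointed connected simplicial set. The $G$-local systems on $S$ trivialized at $x_0$ are parametrized by an affine scheme $\mathcal{LS}(S,x_0)$, which is often singular. Kapranov [K] showed that for finite $S$ this scheme is the truncation of a dg-manifold $R\mathcal{LS}(S,x_0)$ whose tangent complex at a local system $E$ contains all the higher cohomology of $\mathrm{ad}(E)$. This dg-manifold is the space of maps from $S$ to an injective resolution $RBG$ of $BG$, modulo gauge transformations. In this note we give a more elementary proof of that theorem [K, (2.3)], including the existence and uniqueness of $RBG$ [K, (1.7)].

In [K] the resolution is obtained by killing cohomology classes in every dimension and every degree, with no control over the generators except for $G=GL(r)$. The tangent complex must then be found indirectly. One uses its invariance under quasi-isomorphisms to compute it on simplices, replaces a limit over the simplices of $S$ by a homotopy limit, and evaluates the latter. Later treatments change the framework, to derived mapping stacks [TV], [PT] or to simplicial commutative algebras and Kan's loop group [BRY1], [BRY2]. They give the same tangent cohomology, but need a comparison theorem to return to the dg-manifold of [K]; see the Appendix of [BRY2].

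We avoid these steps by prescribing the generators in advance. An edge carries an element of $G$, a higher simplex carries an element of the Lie algebra, and a triangle carries one more pair of scalar variables. On triangles the differential is that of a Koszul complex. On higher simplices it is given by one recursive formula, which fills a horn. The resulting algebra is a resolution by a change of variables, and its tangent complex is the twisted cochain complex of $S$ itself, plus a contractible summand. The only tools are averaging over $G$, the exactness of a Koszul complex and the Künneth formula. As a by-product, $R\mathcal{LS}(S,x_0)$ has a finitely generated algebra of functions for every finite $S$ and every reductive $G$.

The horn recursion, and the way its linear part is identified, are adapted from the Lie models of simplices of Buijs, Félix, Murillo and Tanré [BFMT, Theorem 2.3]. Their models are complete Lie algebras, so they see only a formal neighborhood of the unit of $G$. What we add is a version that is global, algebraic and gauge equivariant. The map $\lambda$ of (1.3) is the usual linearization from Luna's slice theorem [L]. The operator of (1.4) comes from the normalization theorem [May], and (1.7) is the standard lifting argument of rational homotopy theory [BG]. All of these are proved below, and no result of [K] is assumed.

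## § 1. A finite resolution of $BG$.

**(1.1) Conventions.** We write $\mathfrak g$ for the Lie algebra of $G$. Unless stated otherwise, dg-algebras are graded commutative and lie in degrees $\le 0$. An affine dg-manifold is the spectrum of a dg-algebra $R$ which, as a graded algebra, is free over the coordinate ring of a smooth affine variety, with finitely many generators in each degree. Its truncation is $\pi_0=\mathrm{Spec}\,H^0(R)$. Its tangent complex at a point $R\to\mathbf C$ with kernel $\mathfrak m$ is the dual of $\mathfrak m/\mathfrak m^2$.

A *connection* on a simplicial set $S$ assigns $g_e\in G$ to each edge $e$, with $g_e=1$ if $e$ is degenerate. Inside a given simplex we label faces by their vertices. The gauge group $G^{S_0}$ acts by $g_{ij}\mapsto h_ig_{ij}h_j^{-1}$, and the *curvature* of a triangle is
$$F_{012}=g_{01}\,g_{12}\,g_{02}^{-1}.$$
Let $O(S)$ be the algebra of functions on connections, and $B(S)$ its quotient by the equations $F_\sigma=1$. Thus $\mathrm{Spec}\,B(S)=\underline{\mathrm{Hom}}(S,BG)$. (Our $g_e$ are the inverses of those in [K].)

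A flat connection $\bar g$ defines a local system $E$. The cochains $C^n(S,\mathrm{ad}(E))$ are the $\mathfrak g$-valued functions on $n$-simplices that vanish on degenerate ones, and
$$(\delta c)(\sigma)=\mathrm{Ad}(\bar g_{01})\,c(\partial_0\sigma)+\sum_{i\ge1}(-1)^i c(\partial_i\sigma).\tag{1.1.1}$$

**(1.2) Resolutions.** An affine simplicial dg-scheme $X$ is the same as a colimit-preserving functor $A$ from simplicial sets to dg-algebras, by the rule $\mathrm{Spec}\,A(S)=\underline{\mathrm{Hom}}(S,X)$. An action on $X$ of the simplicial group $\Delta(G)=(G^{n+1})_{n\ge0}$ is the same as a natural action of $G^{S_0}$ on $A(S)$.

**(1.2.1) Definition.** *An injective resolution $RBG$ is given by such a functor $A$, with gauge action, and an equivariant factorization $O\to A\to B$ such that:*

*(i) $A(\Delta[n])\to B(\Delta[n])$ is a quasi-isomorphism for all $n$;*

*(ii) $A(\Delta[n])=O(\Delta[n])$ for $n\le1$, and for $n\ge2$ the graded algebra $A(\Delta[n])$ is free over $A(\partial\Delta[n])$, with finitely many generators in each degree.*

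This includes the resolutions used in [K]. Attaching simplices one at a time, we see that for finite $S'\subset S$ the map
$$\underline{\mathrm{Hom}}(S,RBG)\to\underline{\mathrm{Hom}}(S',RBG)$$
is smooth and becomes a product projection when differentials are forgotten. Its fiber over the constant map is $\underline{\mathrm{Hom}}(S/S',RBG)$. This is the sense in which we understand injectivity. (The further restriction on differentials in [K, (1.3.1)] cannot be taken literally: for $\partial\Delta[2]\subset\Delta[2]$ it would make $G^2\subset G^3$ a product projection.)

**(1.3) Equations for the unit.** We need conjugation-equivariant equations for $1\in G$, with no redundancy. One extra variable makes this possible.

**(1.3.1) Lemma.** *There are an equivariant regular map $\lambda:G\to\mathfrak g$ and an invariant regular function $f$ on $G$, with $\lambda(1)=0$, $d_1\lambda=\mathrm{id}$, $f(1)=1$, $d_1f=0$, such that the equations*
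$$\lambda(g)=0,\qquad (1+u)f(g)-1=0$$
*define the reduced point $(1,0)$ of $G\times\mathbf C$. Their Koszul complex is a resolution of $\mathbf C$.*

*Proof.* Let $J\subset\mathbf C[G]$ be the ideal of $1$. An equivariant splitting of $J\to J/J^2=\mathfrak g^*$ gives $\lambda$. The point $1$ is an isolated zero of $\lambda$, so the other zeros form a closed invariant set. Take a function equal to $0$ on this set and to $1$ at the unit, and average it to an invariant function $f_0$. Put $f=1-(1-f_0)^2$.

The only solution of the equations is then $(1,0)$. At this point the equations are local coordinates, and at any other point one of them is invertible. Both assertions follow. ∎

**(1.4) Normalization.** Let $C$ be a cosimplicial complex, with codegeneracies $s^j$. An element of level $n$ is *normalized* if all $s^j$ kill it. For $0\le j<n$, let $e_j$ be induced by the map $[n]\to[n]$ that sends $j+1$ to $j$ and fixes the other vertices. Put
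$$N=(1-e_{n-1})\cdots(1-e_1)(1-e_0).$$
If the gauge groups act on $C$, call a $\mathfrak g$-valued element *covariant* if $(h_0,\dots,h_n)$ transforms it by $\mathrm{Ad}(h_0)$. Since $G$ is reductive, averaging gives a projection onto the covariant elements that commutes with $d$.

**(1.4.1) Lemma.** *The operator $N$ is a projection onto the normalized elements. It commutes with $d$ and preserves covariance and invariance. The difference $Nc-c$ is a sum of elements coming from proper faces that contain the vertex $0$.*

*Proof.* We have $s^je_j=s^j$, and $s^ie_j=e_{j-1}s^i$ for $i<j$. So if $c$ is killed by $s^0,\dots,s^{j-1}$, then $(1-e_j)c$ is killed by $s^0,\dots,s^j$. Hence $Nc$ is normalized. The other claims hold because $e_j$ is a chain map that factors through $s^j$, fixes the vertex $0$, and lands in the face opposite to $j+1$. ∎

**(1.5) Theorem.** *There is an injective resolution in which $A(S)$ is freely generated over $O(S)$ by:*

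- *a $\mathfrak g$-valued variable $y_\sigma$ of degree $1-n$ for each nondegenerate simplex $\sigma$ of dimension $n\ge2$;*
- *scalar variables $u_\sigma,\eta_\sigma$ of degrees $0,-1$ for each nondegenerate triangle $\sigma$.*

*Proof.* We set these variables equal to $0$ on degenerate simplices, and send all of them to $0$ in $B(S)$. The gauge group fixes $u_\sigma,\eta_\sigma$ and acts on $y_\sigma$ by $\mathrm{Ad}$ at the initial vertex of $\sigma$. For a triangle put
$$dy_\sigma=\lambda(F_\sigma),\qquad d\eta_\sigma=(1+u_\sigma)f(F_\sigma)-1,\qquad du_\sigma=0.\tag{1.5.1}$$
These formulas are equivariant and read $0=0$ on degenerate triangles. The remaining generators have degree $\le-2$, so Lemma 1.3.1 already gives
$$H^0(A(S))=B(S)\quad\text{for all }S.\tag{1.5.2}$$

Let $\Lambda[n]\subset\Delta[n]$ be the horn formed by the proper faces containing $0$. By induction on $n\ge2$ we define $d$ on $n$-simplices and prove that
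$$A(\Delta[n])\cong A(\Lambda[n])\otimes K_n\ \text{ as dg-algebras over }A(\Lambda[n]),\qquad H^\bullet(K_n)=\mathbf C.\tag{1.5.3}$$
For $n=2$, replace the coordinate $g_{12}$ by $F_{012}$. Then $K_2$ is the Koszul complex of Lemma 1.3.1.

Let $n\ge3$ and $\Lambda=\Lambda[n]$. We can build $\Lambda$ from the tree with edges $01,\dots,0n$ by filling the horns of the faces $0i_1\dots i_p$, $2\le p<n$, in order of dimension. By (1.5.3), $A(\Lambda)$ is therefore a tensor product of $\mathbf C[G^n]$ and copies of the $K_p$. Hence $A(\Lambda)\to B(\Lambda)$ is a quasi-isomorphism.

Consider the covariant element $y=\mathrm{Ad}(g_{01})\,y_{1\dots n}$, which belongs to the missing face. Its differential lies in $A(\Lambda)\otimes\mathfrak g$ and vanishes in $B(\Lambda)\otimes\mathfrak g$. For $n>3$ this is so for degree reasons. For $n=3$ it holds because flatness on $\Lambda$ gives $g_{ij}=g_{0i}^{-1}g_{0j}$, and so $F_{123}=1$. Thus $dy=dz$ for some $z\in A(\Lambda)\otimes\mathfrak g$, and after averaging $z$ is covariant. We define
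$$dy_{0\dots n}=N(y-z).\tag{1.5.4}$$
Here $N$ is taken in the cosimplicial dg-algebra generated by the variables of dimension $<n$, which is already constructed.

The right side of (1.5.4) is a normalized covariant cocycle. Pushing it forward along each $\sigma:\Delta[n]\to S$ therefore defines $dy_\sigma$ naturally and equivariantly, with $d^2=0$, and gives $0$ when $\sigma$ is degenerate. By Lemma 1.4.1,
$$dy_{0\dots n}=\mathrm{Ad}(g_{01})\,y_{1\dots n}-z',\qquad z'\in A(\Lambda)\otimes\mathfrak g.\tag{1.5.5}$$
So we may use $dy_{0\dots n}$ as a free generator in place of $y_{1\dots n}$. For $n>3$, this shows that $A(\Delta[n])$ is free over $A(\Lambda)$ on $y_{0\dots n}$ and $dy_{0\dots n}$.

For $n=3$ there are also $u=u_{123}$ and $\eta=\eta_{123}$. Since $F_{123}=1$ in $B(\Lambda)$, we have $f(F_{123})-1=db$ with $b\in A(\Lambda)$. Replace $\eta$ by $\eta'=\eta-(1+u)b$, so that $d\eta'=u$.

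In both cases (1.5.3) holds with $K_n$ the symmetric algebra of an acyclic complex. This completes the induction.

It follows that $A(\Delta[n])$ has no cohomology in negative degrees, which with (1.5.2) gives (i). Condition (ii) holds by construction. Finally, a morphism out of $A(S)$ assigns values to the variables simplex by simplex, subject to equations on each simplex. Hence $A$ preserves colimits. ∎

**(1.5.6) Example.** For $G=GL(r)$ take $\lambda(g)=g-1$ and $f=1$. The identity $g_{01}F_{123}g_{01}^{-1}=F_{012}F_{023}F_{013}^{-1}$ shows that the first step of the recursion can be taken to be
$$dy_{0123}=g_{01}y_{123}g_{01}^{-1}-(y_{012}F_{023}+y_{023}-y_{013})F_{013}^{-1}.$$

**(1.6) The linear part of the differential.** Let $A$ be the resolution of Theorem 1.5. Fix a flat connection $\bar g$ on $S$, with local system $E$ and ideal $\mathfrak m\subset A(S)$. For an edge put $y_e=\lambda(g_e\bar g_e^{-1})$. The coordinates of the $y_\sigma$ for nondegenerate $\sigma$ of dimension $\ge1$, together with the $u_\sigma$ and $\eta_\sigma$, form a basis of $\mathfrak m/\mathfrak m^2$.

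**(1.6.1) Proposition.** *Modulo $\mathfrak m^2$ we have $d\eta_\sigma\equiv u_\sigma$, and $dy_\sigma\equiv(\delta y)(\sigma)$ for $\dim\sigma\ge2$. Hence the tangent complex of $\underline{\mathrm{Hom}}(S,RBG)$ at $\bar g$ is the direct sum of a contractible complex and*
$$C^1(S,\mathrm{ad}(E))\xrightarrow{\ \delta\ }C^2(S,\mathrm{ad}(E))\xrightarrow{\ \delta\ }\cdots,$$
*with $C^1$ in degree $0$.*

*Proof.* For triangles, differentiating (1.5.1) gives $d\eta\equiv u$ and
$$dy_{012}\equiv y_{01}+\mathrm{Ad}(\bar g_{01})y_{12}-y_{02}.$$

For $n\ge3$ we use induction, and by naturality we may take $S=\Delta[n]$ with top simplex $\sigma$. Put $w=dy_\sigma-(\delta y)(\sigma)$, taken modulo $\mathfrak m^2$. It is a cocycle, because $d^2=0$ and $\delta^2=0$. By (1.5.5) the terms in $y_{1\dots n}$ cancel. So $w$ is a linear combination of the $y_{\partial_i\sigma}$ with $i\ge1$ and, if $n=3$, the $\eta_{\partial_i\sigma}$ with $i\ge1$.

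But $d$ is injective on the span of these variables. Indeed, $y_{1\dots\hat\imath\dots n}$ occurs with invertible coefficient in $dy_{\partial_i\sigma}$ and in none of the other differentials, while $d\eta\equiv u$. Hence $w=0$. ∎

**(1.7) Other resolutions.** The following uniqueness statement transfers what we know about $A$ to any other choice of $RBG$.

**(1.7.1) Proposition.** *For any injective resolution $A'$ there is an equivariant morphism $\varphi:A\to A'$, under $O$ and over $B$, with the following property. For every $S$, it induces homotopy equivalences of complexes on $A(S)$ and on $\mathfrak m/\mathfrak m^2$ at every flat connection.*

*Proof.* Let $p:C\to D$ be a morphism of cosimplicial dg-algebras under $O$, in arbitrary degrees, which is a surjective quasi-isomorphism at each level. We claim that every morphism $\alpha:A'\to D$ under $O$ lifts to $C$.

In levels $0$ and $1$ there is nothing to choose. A lift in levels $<n$ determines one on $A'(\partial\Delta[n])$, compatible with cofaces and codegeneracies. Replacing each new generator $v$ by $Nv$, we may assume these generators normalized. Treat them in order of decreasing degree. The lift $c$ of $dv$ is then already defined, and is a normalized cocycle with $p(c)=d\alpha(v)$. Since $p$ is surjective with acyclic kernel, there is $w$ with $dw=c$ and $p(w)=\alpha(v)$. Send $v$ to $Nw$. This proves the claim.

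For the resolution $A$ the generators are already normalized, and are covariant or invariant. If $p$ and $\alpha$ are equivariant, averaging $w$ before applying $N$ then makes the lift equivariant.

Taking for $p$ the maps $A'\to B$ and $A\to B$, we obtain an equivariant $\varphi:A\to A'$ and some $\psi:A'\to A$, both over $B$. Let $I=\ker(A'\to B)$, which is acyclic at each level. Evaluation at $t=0,1$,
$$A'+I\otimes\mathbf C[t,dt]\longrightarrow A'\times_BA',$$
is surjective, and both sides map quasi-isomorphically to $B$. Lifting $(\mathrm{id},\varphi\psi)$ and passing to the colimit over the simplices of $S$ gives a morphism
$$A'(S)\to A'(S)\otimes\mathbf C[t,dt]$$
that joins $\mathrm{id}$ to $\varphi\psi$ and becomes constant in $B(S)$. In particular it takes $\mathfrak m$ into $\mathfrak m\otimes\mathbf C[t,dt]$. Integration over $0\le t\le1$ gives chain homotopies on $A'(S)$ and on $\mathfrak m/\mathfrak m^2$. The same argument applies to $\psi\varphi$. ∎

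## § 2. The derived moduli space.

**(2.1) Fixing the gauge.** Let $S$ be connected, with base vertex $x_0$, and let $RBG$ be any injective resolution. Put $\Gamma=\prod_{x\ne x_0}G$, and choose a maximal tree $\Theta\subset S$.

**(2.1.1) Proposition.** *The action map*
$$\Gamma\times\underline{\mathrm{Hom}}(S/\Theta,RBG)\to\underline{\mathrm{Hom}}(S,RBG)$$
*is an isomorphism. The same holds with $BG$ in place of $RBG$.*

*Proof.* The scheme $\underline{\mathrm{Hom}}(\Theta,RBG)$ consists of the connections on $\Theta$. Each is obtained from the trivial one by a unique element of $\Gamma$, found by multiplying along the paths from $x_0$. Restriction to $\Theta$ is therefore an equivariant map $r:\underline{\mathrm{Hom}}(S,RBG)\to\Gamma$, with $r^{-1}(1)=\underline{\mathrm{Hom}}(S/\Theta,RBG)$. The inverse of the action map is $q\mapsto(r(q),r(q)^{-1}q)$. The proof for $BG$ is the same. ∎

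**(2.2) The two moduli spaces.** So $\Gamma$ acts freely, and the following quotients exist:
$$\mathcal{LS}(S,x_0)=\underline{\mathrm{Hom}}(S,BG)/\Gamma\cong\underline{\mathrm{Hom}}(S/\Theta,BG),$$
$$R\mathcal{LS}(S,x_0)=\underline{\mathrm{Hom}}(S,RBG)/\Gamma\cong\underline{\mathrm{Hom}}(S/\Theta,RBG).$$
The first is $\underline{\mathrm{Hom}}(\pi_1(S,x_0),G)$, by the edge-path presentation of the fundamental group. Both are contravariant in $(S,x_0)$. By Proposition 1.7.1, the second does not depend on $RBG$ up to quasi-isomorphism.

Let $C^0_{res}$ be the space of $0$-cochains vanishing at $x_0$, and put $H^1_{res}=Z^1/\delta C^0_{res}$.

**(2.3) Theorem.** *Let $G$ be reductive, $RBG$ any injective resolution, and $(S,x_0)$ a pointed connected simplicial set.*

*(a) We have $\pi_0R\mathcal{LS}(S,x_0)=\mathcal{LS}(S,x_0)$. The algebra of functions on $R\mathcal{LS}(S,x_0)$ is free, as a graded algebra, over the coordinate ring of a product of copies of $G$. If $S$ is finite, $R\mathcal{LS}(S,x_0)$ is a dg-manifold.*

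*(b) For every local system $E$ trivialized at $x_0$,*
$$H^i\bigl(T^\bullet_{[E]}R\mathcal{LS}(S,x_0)\bigr)=\begin{cases}H^1_{res}(S,\mathrm{ad}(E)),& i=0,\\ H^{i+1}(S,\mathrm{ad}(E)),& i\ge1.\end{cases}$$

*Proof.* The statements on freeness and smoothness are condition (ii) of Definition 1.2.1, applied to the simplices of $S/\Theta$. For the rest, Proposition 1.7.1 allows us to use the resolution of Theorem 1.5. The statement on $\pi_0$ is then (1.5.2) for $S/\Theta$.

Represent $E$ by a flat connection trivial on $\Theta$. By Proposition 1.6.1 for $S/\Theta$, the tangent complex is, apart from a contractible summand,
$$\{c\in C^1(S,\mathrm{ad}(E)):c|_\Theta=0\}\to C^2(S,\mathrm{ad}(E))\to C^3(S,\mathrm{ad}(E))\to\cdots.$$
Since $\Theta$ is a tree, $\delta:C^0_{res}\to C^1(\Theta,\mathrm{ad}(E))$ is bijective. The first term is therefore $C^1(S,\mathrm{ad}(E))/\delta C^0_{res}$, and (b) follows. ∎

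Some finiteness is necessary for the last assertion of (a), as an infinite wedge of circles shows. With the resolution of Theorem 1.5, it is enough that $S$ have finitely many nondegenerate simplices in each dimension.

**(2.4) Corollary.** *A weak equivalence of finite pointed connected simplicial sets induces a quasi-isomorphism of the dg-manifolds $R\mathcal{LS}$.*

*Proof.* We follow the completion argument of [K, (1.2.3)]. The identification in Theorem 2.3(b) is natural, because $\delta C^0_{res}$ is the tangent space to the $\Gamma$-orbit. So the induced map $R\to R'$ of algebras of functions is bijective on $H^0$, and is a quasi-isomorphism on $\mathfrak m/\mathfrak m^2$ at each point. It is then a quasi-isomorphism on $\mathfrak m^k/\mathfrak m^{k+1}=\mathrm{Sym}^k(\mathfrak m/\mathfrak m^2)$, on each $R/\mathfrak m^k$, and on the completions.

Each $R^i$ is a finite module over the Noetherian ring $R^0$, and $\mathfrak m$ induces on it the $(\mathfrak m\cap R^0)$-adic topology. The same holds for $R'$. Completion therefore commutes with cohomology. Thus $H^i(R)\to H^i(R')$ is a map of finite $H^0(R)$-modules that is bijective after completion at every maximal ideal, and so it is bijective. ∎
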